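# Weak-Disorder Expansion of Non-Linear Composites down to the Perfectly Plastic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective potential of a random Norton composite is studied at small contrast δ, for all rate sensitivities 0 ≤ m ≤ 1 and in any dimension d ≥ 2. For every loading other than a pure shear, the second-order formula is proved with a remainder O(δ³log²δ). The bound is uniform in m and holds for arbitrary stationary microstructures, so it covers perfect plasticity. In pure shear, for smooth disorder of finite range, the formula fails as m → 0 when d = 2 or 3, and we determine what replaces it. In two dimensions the softening is of exact order δ²(m+δ^{4/3})^{-1/2}. In three dimensions it is δ²log(1/δ) at m = 0, with an explicit prefactor. The formula survives for d ≥ 4.

## I. Introduction

Weak-disorder expansions are among the few benchmarks available for effective-medium theories of strongly non-linear media. The second-order term was obtained by Blumenfeld and Bergman (1989) for dielectrics, and by Suquet and Ponte Castañeda (1993) in mechanics. Pellegrini, Barthélémy and Perrin (1999), hereafter PBP, derived it for Norton materials in any dimension, with spatial correlations, by the replica method. These calculations presuppose a smooth dependence on the contrast and give no remainder. The rigorous theories of small-amplitude homogenization (Tartar, 1990) and of higher-order linearization (Armstrong, Ferguson and Kuusi, 2020) concern linear or uniformly convex media.

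The delicate case is the perfectly plastic limit m → 0, where the potential grows linearly and the strain rate may concentrate. In shear the second-order coefficient becomes singular (Ponte Castañeda and Suquet, 1995, 1998). Estimates and simulations for porous media show a non-analytic dependence on porosity (Idiart and Ponte Castañeda, 2005; Idiart et al., 2009). Scalar models of plasticity reduce to minimal paths or surfaces (Roux and Hansen, 1992), whose fluctuations have been bounded rigorously in a harmonic model (Dembin et al., 2024). No such reduction is available for the tensorial problem. To our knowledge, neither the validity of the expansion at m = 0 nor the law replacing it in shear has been established.

This article addresses both questions. Section II states the results and reduces the problem to one in which the disorder enters linearly. Section III proves the second-order formula, and Section IV treats pure shear. The scope of the results is discussed in Section V. Technical estimates are proved in four appendices.

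Three ideas are borrowed. Section III B makes quantitative an argument of De Philippis and Rindler (2016), itself inspired by Allard, which combines positivity with a weak-L¹ bound. The decay estimate of Appendix B is akin to the dimensional estimates of Arroyo-Rabasa et al. (2019). The separation of a sparse set into isolated clusters, scale by scale, follows Fröhlich and Spencer (1983).

Statistical averages are written $\langle\cdot\rangle$, and $\|F\|_p=\langle|F|^p\rangle^{1/p}$. Tensors carry the Euclidean norm. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when both inequalities hold. A function of the wavevector $k$ also denotes the associated Fourier multiplier. Finally, $L=\log(1/\delta)$.

## II. The problem and its formulation

### A. Variational principle and effective potential

The material is incompressible. Its dissipation potential at strain rate $\varepsilon$ is $\theta(x)|\varepsilon|^{1+m}/(1+m)$, with $0\le m\le1$ and

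$$\theta=1+\delta\xi,\qquad |\xi|\le1,\qquad\langle\xi\rangle=0,\qquad 0<\delta\le\tfrac12 .$$

The field $\xi$ is stationary and ergodic. By homogeneity, the traceless applied strain rate is normalized to $|D|=1$.

A fluctuation $e=\operatorname{sym}\nabla v$ is *admissible* if $v_i=\partial_jH_{ij}$, where $H$ is antisymmetric, bounded together with each of its derivatives, and jointly stationary with $\xi$. Additional randomness is allowed in $H$. The effective modulus and the softening are

$$\theta_{\rm eff}=\inf_e\langle\theta\,|D+e|^{1+m}\rangle,\qquad \Delta=1-\theta_{\rm eff}. \tag{2.1}$$

This is the usual infinite-volume limit with uniform strain rate on the boundary. Indeed, cutting off $H$ gives trial fields in large cubes. Conversely, tiling a randomly shifted grid with near-optimal compactly supported stream tensors gives admissible fields. At $m=0$, $\theta_{\rm eff}$ is the effective flow stress.

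For a unit vector $k$, let $P_k$ be the orthogonal projector on the strains $ka+ak$ with $a\perp k$. Let $\mu$ be the spectral measure of $\xi$, projected on the unit sphere. Define

$$s(k)=|P_kD|^2=2\big[k\cdot D^2k-(k\cdot Dk)^2\big],\qquad J(\tau)=\int\frac{s}{1-s+\tau s}\,d\mu .$$

In this notation the result of PBP reads

$$\Delta\simeq\tfrac12(1+m)\,\delta^2J(m). \tag{2.2}$$

One has $\max s=1$ exactly when $D$ has rank two. In a suitable orthonormal basis this means

$$D=(n_1n_2+n_2n_1)/\sqrt2 . \tag{2.3}$$

We call this loading *pure shear*. In two dimensions every loading is of this type.

### B. Results

**Theorem 1.** *Let $\kappa=1-(1-m)\max s>0$. For any $\xi$ as above,*

$$\big|\Delta-\tfrac12(1+m)\delta^2J(m)\big|\le C\delta^3L^2,$$

*where $C$ depends only on $d$ and on a lower bound for $\kappa$. In particular, if $D$ is not a pure shear, the estimate is uniform in $m\in[0,1]$.*

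Neither smoothness nor decay of correlations is required, so arbitrary multiphase composites are covered. Only pure shear at $m=0$ is left out. To treat it we make the following hypothesis.

**(H)** The field $\xi$ has a finite range of dependence, and its derivatives up to order $2d+2$ are bounded by a constant. The density $\gamma$ of $\mu$, which then exists and is $C^1$, satisfies $\gamma_0:=\gamma(n_1)+\gamma(n_2)>0$.

The last condition holds if the disorder is isotropic and non-zero, or if its covariance has a positive integral. Under (H), constants may depend on the law of $\xi$, but never on $m$ or $\delta$.

**Theorem 2.** *Assume (2.3) and (H). As $\delta\to0$, the following hold uniformly in $m\in[0,1]$.*

*(i) If $d=2$, then*

$$\Delta\asymp\delta^2\,(m+\delta^{4/3})^{-1/2}.$$

*Moreover, the ratio of the two sides of (2.2) tends to 1 in the range $m\ge\delta^{4/3}L$.*

*(ii) If $d\ge3$, then*

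$$\Delta=(1+o(1))\,\tfrac12(1+m)\,\delta^2J(m+\delta^2).$$

Appendix A shows that, for $0<\tau\le2$,

$$J(\tau)\asymp\tau^{-1/2}\ \ (d=2),\qquad J(\tau)=\pi\gamma_0\log\tfrac1\tau+O(1)\ \ (d=3),\qquad J(\tau)\asymp1\ \ (d\ge4). \tag{2.4}$$

A perfectly plastic composite in shear therefore has

$$\Delta\asymp\delta^{4/3}\ \ (d=2),\qquad \Delta\sim\pi\gamma_0\,\delta^2L\ \ (d=3),\qquad \Delta\sim\tfrac12J(0)\,\delta^2\ \ (d\ge4).$$

For isotropic disorder in three dimensions, the middle formula becomes $\Delta\sim\frac12\langle\xi^2\rangle\,\delta^2\log(1/\delta)$.

### C. Reduction to a linear coupling

Set

$$u=D:e,\quad e_\perp=e-uD,\quad \alpha=1+u,\quad\rho=|D+e|,\quad w=\rho-\alpha\ge0,$$

$$q_\tau(e)=|e_\perp|^2+\tau u^2,\qquad B(e)=\frac{\rho^{1+m}+m}{1+m}-\alpha=w+h(\rho).$$

Here $h(1)=h'(1)=0$ and $h''=m\rho^{m-1}$. Thus $B\ge w$, with equality at $m=0$. We have $\langle\rho\rangle=1+\langle w\rangle$ and

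$$|e_\perp|^2=(\rho+\alpha)w\le2\rho w,\qquad |e|^2=(\rho-1)^2+2w. \tag{2.5}$$

Uniformly in $m$,

$$B\le\tfrac12q_m(1+C|e|)\quad\text{and}\quad \tfrac12q_m\le B(1+C|e|)\qquad\text{if }|e|\le\tfrac12, \tag{2.6}$$

$$m|u|\lesssim B\lesssim|e|^2\qquad\text{if }|e|>\tfrac12 . \tag{2.7}$$

For (2.6), use $\rho-1=u+w$, Eq. (2.5) and Taylor's formula for $h$. They give $|B-\frac12q_m|\lesssim|e|q_m$ and $q_m\lesssim B$. For (2.7), either $|\rho-1|\ge\frac14$ and then $h\gtrsim m|\rho-1|$, or else $w\gtrsim1$ by (2.5).

Substituting the definition of $B$ in (2.1) gives

$$\frac{\Delta}{1+m}=\sup_e\big[-\delta\langle\xi u\rangle-\langle\theta B\rangle\big].$$

We therefore introduce

$$\Lambda_m(\delta)=\sup_e\big[-\delta\langle\xi u\rangle-\langle B\rangle\big]\le\Lambda_0(\delta).$$

Since $1-\delta\le\theta\le1+\delta$,

$$(1+\delta)\Lambda_m\Big(\frac\delta{1+\delta}\Big)\le\frac{\Delta}{1+m}\le(1-\delta)\Lambda_m\Big(\frac\delta{1-\delta}\Big).$$

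It suffices to prove both theorems for $(1+m)\Lambda_m$ in place of $\Delta$, and for small $\delta$.

The linearized problem is solved by the real, even multiplier

$$G_\tau(k)=\frac{P_kD}{1-s+\tau s},$$

extended as a homogeneous function of degree zero. The Fourier modes of an admissible $e$ lie in the range of $P_k$. Hence $P_kD:e=u$ mode by mode, and

$$u=G_\tau:(e_\perp+\tau uD) \tag{2.8}$$

wherever the denominator of $G_\tau$ is non-zero.

## III. Perturbative calculation

### A. Trial strain rates

Let $m\le\tau\le1$, with $G_\tau$ smooth, and put $e_\tau=-\delta G_\tau\xi$. Truncating the symbol to annuli shows that $e_\tau$ is an $L^2$ limit of admissible fields. It may thus be used as a trial field. By the spectral theorem,

$$-\delta\langle\xi\,D:e_\tau\rangle=\langle q_\tau(e_\tau)\rangle=\delta^2J(\tau).$$

Equations (2.6) and (2.7) then give

$$\Lambda_m\ge\tfrac12\delta^2J(\tau)-C\langle|e_\tau|\,q_\tau(e_\tau)\rangle-C\langle|e_\tau|^2\,1_{|e_\tau|>1/2}\rangle . \tag{3.1}$$

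In the setting of Theorem 1, take $\tau=m$. The Calderón–Zygmund bound (A1) gives $\|e_m\|_4\lesssim\delta$, so that $\Lambda_m\ge\frac12\delta^2J(m)-C\delta^3$.

### B. Arbitrary microstructures

We now prove the opposite inequality in Theorem 1. Fix an admissible $e$ with $X=\langle B\rangle>0$, and let $\lambda=\log(2+1/X)$. (If $X=0$, then $u=0$ by (2.8).)

Split $f=e_\perp+muD$ into $f_1=f1_{|e|\le1/2}$ and $f_2=f-f_1$. By (2.8),

$$u=g+b,\qquad g=G_m:f_1,\qquad b=G_m:f_2,\qquad\langle b\rangle=0 .$$

Let $Z=\langle|e|1_{|e|>1/2}\rangle$, which is finite. Since $\rho\le3|e|$ when $|e|>\frac12$, Eqs. (2.5)–(2.7) give

$$\|g\|_2^2\lesssim X,\qquad\|f_2\|_1\lesssim X+\sqrt{XZ}.$$

The operator $G_m$ is not bounded on $L^1$, but $b$ obeys a one-sided bound. From $u\ge-1-w$ we get $b\ge-2-w-g^2$. The negative part of $b$ is therefore at most $\min(|b|,2)+w+g^2$. Using $\langle b\rangle=0$ and the weak-type bound (A1),

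$$\|b\|_1=2\langle b_-\rangle\lesssim X+\int_0^2\min\Big(1,\frac{\|f_2\|_1}t\Big)dt\lesssim\lambda\big(X+\sqrt{XZ}\big). \tag{3.2}$$

Where $|e|>\frac12$, we have $|e_\perp|\le\frac14|e|+6w$ and $|g|\le\frac14|e|+2g^2$. Inserting these in $|e|\le|e_\perp|+|g|+|b|$ yields $Z\lesssim X+\|b\|_1$. Together with (3.2), this implies

$$Z+\|b\|_1\lesssim\lambda^2X .$$

Where $|e|\le\frac12$, we have $|e|^2\lesssim B+g^2+|b|$. Hence $\langle|e|^21_{|e|\le1/2}\rangle\lesssim\lambda^2X$ as well.

A first consequence is $|\langle\xi u\rangle|\lesssim\sqrt X+X$. Only fields with $X\lesssim\delta^2$ can therefore give a positive value in the supremum defining $\Lambda_m$.

Next, $-\delta\langle\xi g\rangle=\langle e_m:f_1\rangle$. Where $|e|\le\frac12$, Eq. (2.6) gives

$$e_m:f\le q_m(e_m)^{1/2}q_m(e)^{1/2}\le B(e)+\tfrac12q_m(e_m)(1+C|e|).$$

Averaging, and using $\|e_m\|_4\lesssim\delta$, we find

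$$-\delta\langle\xi u\rangle-X\le\tfrac12\delta^2J(m)+C\delta^2\lambda\sqrt X+C\delta\lambda^2X .$$

For $X\lesssim\delta^2$ the last two terms are $O(\delta^3L^2)$. This proves Theorem 1. ∎

### C. Trial stresses and the viscous regime in shear

From now on we assume (2.3) and (H). Put $\beta(\tau)=\delta^2J(\tau)/\tau$. By (A3), for $0<\tau\le1$ and $p\ge2$,

$$\|q_\tau(e_\tau)\|_p\lesssim p\,\delta^2J(\tau),\qquad\|e_\tau\|_p\lesssim\sqrt{p\,\beta(\tau)} .$$

When $\beta=\beta(\tau)$ is small and $m\le\tau$, Eq. (3.1) thus becomes

$$\Lambda_m\ge\tfrac12\delta^2J(\tau)\big(1-C\sqrt\beta\big)-Ce^{-c/\beta}. \tag{3.3}$$

For the opposite bound, let $m>0$ and write $e_m=y+zD$ with $y:D=0$. Put $\sigma=y+mzD$. By (2.8), $-\delta\langle\xi u\rangle=\langle\sigma:e\rangle$ for every admissible $e$. Maximizing $\sigma:e-B(e)$ pointwise gives

$$\Lambda_m\le\Big\langle\frac{(1+\omega)^\nu-1}{2\nu}-mz\Big\rangle,\qquad\nu=\frac{1+m}{2m},$$

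where $\omega=|D+\sigma|^2-1=m(2z+\eta)$ and $\eta=mz^2+|y|^2/m$.

For $\nu\ge1$ and $\omega\ge-1$, Taylor's formula gives

$$(1+\omega)^\nu\le1+\nu\omega+\tfrac12\nu(\nu-1)\omega^2e^{2\nu|\omega|}.$$

Consequently,

$$\Lambda_m\le\tfrac12\langle|y|^2+m^2z^2\rangle+\tfrac18m(1-m)\big\langle(2z+\eta)^2e^{4|z|+2\eta}\big\rangle .$$

With $\beta=\beta(m)$, we have $\|z\|_p\lesssim\sqrt{p\beta}$ and $\|\eta\|_p\lesssim p\beta$. For small $\beta$ the last average is therefore $4\langle z^2\rangle+O(\beta^{3/2})$. Since $\langle|y|^2+mz^2\rangle=m\beta=\delta^2J(m)$, we obtain

$$\Lambda_m\le\tfrac12\delta^2J(m)\big(1+C\sqrt{\beta(m)}\big)\qquad\text{if }\beta(m)\le c. \tag{3.4}$$

## IV. Pure shear in the plastic limit

### A. General framework

The bound (3.4) is useless at $m=0$. The following inequality replaces it.

**Proposition.** *Let $e$ be admissible, and let $X\ge\langle w\rangle$ be small and positive. Then*

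$$|\langle\xi u\rangle|\le\begin{cases}CX^{1/4},&d=2,\\ (1+o(1))\sqrt{2XJ(X)},&d\ge3,\end{cases} \tag{4.1}$$

*where $o(1)\to0$ as $X\to0$, uniformly in $e$.*

The proof decomposes $\xi$ according to wavelength, and according to the angle between $k$ and the slip normals $n_1,n_2$. Put $\lambda=\log(1/X)$ and $\|F\|_\rho=\langle|F|^2\rho\rangle^{1/2}$.

**Decomposition.** Let $\chi$ be smooth and non-increasing, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Let $k^{(i)}$ be $k$ with its $i$-th component removed. The parameters $R,\ell,S$ below take values in $\{1,2,4,\dots\}$. Define

$$\Pi_1=1-\chi(2|k|),\qquad\Pi_R=\chi(R|k|)-\chi(2R|k|)\quad(R\ge2),$$

$$c_\ell=\sum_{i=1,2}\chi\big(4\ell|k^{(i)}|/|k_i|\big),\qquad\Omega_1=1-c_1,\qquad\Omega_\ell=c_{\ell/2}-c_\ell\quad(\ell\ge2).$$

Choose $S\le X^{-1/2}$, with $S\asymp X^{-1/2}$ if $d\le3$ and $S\asymp X^{-2/5}$ if $d\ge4$. Then

$$\xi=\chi(S|k|)\xi+\sum_{R<S}\Pi_Rc_{S/R}\,\xi+\sum_{R<S}\ \sum_{\ell\le S/R}\Pi_R\Omega_\ell\,\xi . \tag{4.2}$$

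Each term has mean zero, so it may be paired with $\alpha$ instead of $u$.

Let $a_{R,\ell}=(G_0)_\perp\Pi_R\Omega_\ell\,\xi$ and $A_{R,\ell}=R^{-d/2}\ell^{-(d-1)/2}$. Appendix C proves that, for $\ell\le S$,

$$\langle|\chi(S|k|)\xi|\rho\rangle\lesssim S^{-d/2}+X,\qquad\langle|\Pi_Rc_\ell\xi|\rho\rangle\lesssim A_{R,\ell}+X,\qquad\|a_{R,\ell}\|_\rho\lesssim\ell\big(A_{R,\ell}+\sqrt X\big). \tag{4.3}$$

These bounds hold even though $\rho$ depends on $\xi$ and may concentrate.

**Summation.** The first two groups of terms in (4.2) are estimated with $|\alpha|\le\rho$. For the third, (2.8) gives

$$\langle(\Pi_R\Omega_\ell\xi)\,u\rangle=\langle a_{R,\ell}:e_\perp\rangle .$$

By (2.5), $|\langle a:e_\perp\rangle|\le\sqrt{2X}\,\|a\|_\rho$ for any field $a$. Let $\mathcal M$ be a set of pairs $(R,\ell)$ occurring in (4.2), and let $a=\sum_{\mathcal M}a_{R,\ell}$. Summing geometric series, we find

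$$|\langle\xi u\rangle|\le\sqrt{2X}\,\|a\|_\rho+C\sqrt X\!\!\sum_{(R,\ell)\notin\mathcal M,\ R\ell\le S}\!\!R^{-d/2}\ell^{(3-d)/2}+C\big(S^{-(d-1)/2}+SX\big). \tag{4.4}$$

If $d=2$, take $\mathcal M$ empty. The right-hand side is $O(\sqrt{XS}+S^{-1/2}+SX)=O(X^{1/4})$.

If $d\ge3$, take $\mathcal M=\{R\le R_0,\ \ell\le\ell_0\}$, with $R_0\asymp\lambda$ and $\ell_0\asymp S\lambda^{-20}$. The last two terms of (4.4) are then $O(\sqrt X\log\lambda)$ for $d=3$, and $o(\sqrt X)$ for $d\ge4$. By (2.4), they are negligible against $\sqrt{XJ(X)}$ in both cases.

The symbol of $a$ is $(G_0)_\perp$ times a factor with values in $[0,1]$. On its support, $1-s\gtrsim\ell_0^{-2}\gg X$. Since $|(G_0)_\perp|^2=s/(1-s)$,

$$\|a\|_2^2\le(1+o(1))J(X).$$

Finally, Appendix D shows that the weight $\rho$ can be removed:

$$\|a\|_\rho\le\|a\|_2+o(1). \tag{4.5}$$

This proves (4.1). ∎

### B. Application to the Norton law

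Since $|\langle\xi u\rangle|\le1+\langle w\rangle$, only fields with $\langle w\rangle\le2\delta$ matter in $\Lambda_0$. Apply (4.1) with $X=\max(\langle w\rangle,\delta^2/L)$, use $J(X)\le J(\delta^2/L)$, and maximize over $X$. The result is

$$\Lambda_m\le\Lambda_0\le\begin{cases}C\delta^{4/3},&d=2,\\(1+o(1))\frac12\delta^2J(\delta^2/L),&d\ge3.\end{cases} \tag{4.6}$$

**Dimensions $d\ge3$.** Put $\tau_0=\delta^2L^3$.

- If $m\ge\tau_0$, then $\beta(m)\lesssim L^{-2}$, and the bounds (3.3) with $\tau=m$ and (3.4) agree to leading order. Moreover $1\le J(m)/J(m+\delta^2)\le1+\delta^2/m$.
- If $m\le\tau_0$, use (4.6) and (3.3) with $\tau=\tau_0$. The ratio $J(\delta^2/L)/J(2\tau_0)$ tends to 1, by (2.4) if $d=3$ and by monotone convergence if $d\ge4$.

This proves part (ii) of Theorem 2.

**Dimension $d=2$.** Here $\beta(m)\asymp\delta^2m^{-3/2}$. The upper bound in part (i) follows from (3.4) when $m\ge C\delta^{4/3}$, and from (4.6) otherwise. For $m\ge\frac12\delta^{4/3}L$, the bounds (3.3) and (3.4) agree to leading order.

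For smaller $m$ a lower bound remains to be proved, and we use a bounded trial field. Put $\ell=(m+\delta^{4/3})^{-1/2}$, which is large. Suppose, after relabelling, that $\gamma(n_1)>0$. Take a non-zero, even $\varphi\in C_c^\infty(\mathbb R^2)$, and set

$$K(x)=\ell^{-1}\varphi(x_1,x_2/\ell),\qquad Y=2^{-1/2}(\partial_1^2-\partial_2^2)K*\xi .$$

Let $\Gamma$ be the spectral density of $\xi$. By dominated convergence, $\ell\langle Y^2\rangle$ tends to a positive multiple of

$$\int k_1^4\,|\hat\varphi(k)|^2\,\Gamma(k_1,0)\,dk .$$

This integral is positive, because $\hat\varphi$ is analytic and $\gamma(n_1)>0$. By (A2), $\|Y\|_4\lesssim\ell^{-1/2}$. Hölder's inequality then gives $\langle|Y|\rangle\gtrsim\ell^{-1/2}$.

Choose $v=(-\partial_2\psi,\partial_1\psi)$ with $\psi=-t\,K*\operatorname{sign}Y$. Then

$$\langle\xi u\rangle=-t\langle|Y|\rangle,\qquad|u|\lesssim t,\qquad|e_\perp|\lesssim t/\ell .$$

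For small $t$, Eq. (2.6) and $m\le\ell^{-2}$ give

$$\Lambda_m\ge c\,\delta t\,\ell^{-1/2}-Ct^2\ell^{-2}.$$

Since $\delta\ell^{3/2}\le1$, we may take $t=c'\delta\ell^{3/2}$ with $c'$ small. Thus $\Lambda_m\gtrsim\delta^2\ell$, which completes the proof of Theorem 2. ∎

## V. Discussion

The crossover scales agree with a scaling argument of the type of Larkin (1970) and Imry and Ma (1975). Moving a patch of slip surface of size $\ell$ by one correlation length gains $\delta\ell^{-(d-1)/2}$ and costs $\ell^{-2}$. The two balance at $\ell=\delta^{-2/3}$ for $d=2$, and at $\ell=\delta^{-1}$ for $d=3$. This argument is heuristic and is not used in the proofs. The main task above was to exclude every better mechanism, including concentration in rare weak regions.

Some hypothesis on the microstructure is unavoidable in shear. A perfectly plastic laminate with normal $n_1$ slips in its weakest layer, so that $\Delta$ is of first order in $\delta$.

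Three points remain open. Theorem 2 does not cover sharp interfaces. In two dimensions, only the order of $\Delta$ is determined when $m<\delta^{4/3}L$. We also do not know whether the factor $L^2$ in Theorem 1 is needed.

## VI. Conclusion

The second-order formula for Norton composites holds, with an explicit remainder, up to and including perfect plasticity, unless the loading is a pure shear. In pure shear, under (H), the disorder regularizes the singular integral $J(m)$ by shifting $m$. The shift is $\delta^{4/3}$ in two dimensions, where the resulting law is exact up to constants. It is $\delta^2$ in three dimensions, where the law is asymptotically exact. Effective-medium theories can be tested against these laws in a regime where exactness to second order gives no information.

## Appendix A: Multipliers and angular integrals

Let $M$ be homogeneous of degree zero and smooth on the sphere, with $M(0)=0$. For a stationary square-integrable field $F$,

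$$\|MF\|_p\le C_p\|F\|_p\quad(1<p<\infty),\qquad\mathbb P(|MF|>t)\le C\|F\|_1/t . \tag{A1}$$

The constants depend on finitely many derivatives of $M$. This is the Mikhlin–Hörmander theorem, applied to smooth truncations of $M$, transferred to stationary fields (Calderón, 1968), and passed to the limit in $L^2$.

Under (H), the field $\zeta=(1-\nabla^2)^{d+1}\xi$ is bounded, centred and of finite range. We choose the unit of length so that this range is at most 1. For $p\ge2$,

$$\|K*\zeta\|_p+\|K*\xi\|_p\lesssim\sqrt p\,\|K\|_{L^2(\mathbb R^d)} . \tag{A2}$$

To see this, sort the unit cubes into $3^d$ classes according to their position modulo 3. Within a class, the contributions of the cubes are independent, and each is bounded by a constant times the local $L^2$ norm of $K$. Hoeffding's (1963) inequality gives (A2).

In pure shear,

$$1-s=4k_1^2k_2^2+k_3^2+\dots+k_d^2\qquad(|k|=1).$$

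This is comparable to the squared distance from $k$ to $\{\pm n_1,\pm n_2\}$. The spectral density $\Gamma$ of $\xi$ and its gradient are $O((1+|k|)^{-4d-4})$. Hence $\gamma(k)=(2\pi)^{-d}\int_0^\infty\Gamma(rk)r^{d-1}dr$ is $C^1$.

Integration near the four zeros gives (2.4). For $d=3$, the neighbourhood of $n_1$ contributes

$$\gamma(n_1)\int\frac{dk_2\,dk_3}{\tau+4k_2^2+k_3^2}+O(1)=\frac\pi2\gamma(n_1)\log\frac1\tau+O(1),$$

and the other three are similar.

The same orders hold when $\mu$ is replaced by the uniform measure. Apply (A2) to the kernels whose symbols are the components of $G_\tau(1+|k|^2)^{-d-1}$. Plancherel's formula gives

$$\|q_\tau(G_\tau\xi)\|_p\lesssim p\int_{|k|=1}\frac{s}{1-s+\tau s}\lesssim p\,J(\tau). \tag{A3}$$

## Appendix B: Strain rate in rare regions

Throughout, $\langle w\rangle\le X\le1$. We restrict all fields to the plane $(x_1,x_2)$, and write $\rho(U)=\int_U\rho$. Compatibility gives

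$$\sqrt2\,\partial_1\partial_2\alpha=\partial_2^2e_{11}+\partial_1^2e_{22},\qquad|e_{11}|,|e_{22}|\le|e_\perp|\le\sqrt{2\rho w}. \tag{B1}$$

Let $Q$ be a centred rectangle with sides along the axes and aspect ratio $\ell\ge1$. A random field or set has *range* $Q$ if its restrictions to $U$ and $U'$ are independent whenever $(U+Q)\cap U'=\emptyset$. All random objects below are jointly stationary with $e$.

**Lemma B1.** *There is an absolute constant $c_0>0$ such that, with $r=256$,*

$$\ell^2w(rQ)\le c_0\,\rho(rQ)\quad\Longrightarrow\quad\rho(Q)\le r^{-1/2}\rho(rQ).$$

*Proof.* Rescale $Q$ to $[-1,1]^2$. This multiplies the two terms on the right of the identity (B1) by factors at most $\ell$.

Let $\varphi(t)=2\chi(|t|)$. Define $f$, supported in $[-r,r]$, by $f'(t)=\varphi(t)-(2/r)\varphi(2t/r)$. Then

$$1_Q-(8/r)1_{rQ}\le f'(x_1)f'(x_2)\le4\cdot1_{rQ}.$$

Test (B1) against $f(x_1)f(x_2)$, and use $\rho=\alpha+w$. This gives

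$$\rho(Q)\le(8/r)\rho(rQ)+4w(rQ)+C\ell\sqrt{\rho(rQ)\,w(rQ)} .$$

Since $8/r=\frac12r^{-1/2}$, the claim follows for small $c_0$. ∎

**Lemma B2.** *Let $\mathcal B$ be an open random set of range $Q$, with $\mathbb P(\mathcal B\cap Q\neq\emptyset)\le\epsilon$. Then*

$$\langle\rho1_{\mathcal B}\rangle\lesssim\epsilon^{1/32}+\epsilon\ell^2X+X .$$

No independence between $\rho$ and $\mathcal B$ is assumed.

*Proof. Step 1: regular points.* Rescale $Q$ to $[-1,1]^2$ and use the maximum norm. Let $\mathcal G$ be the set of points $x$ such that $\ell^2w(x+tQ)\le c_0\rho(x+tQ)$ for all $t>0$.

In a square $U$, consider the points that violate this condition for some $t\le t_0$. By the Besicovitch covering theorem, their $\rho$-mass is at most $C\ell^2w(U+t_0Q)$. Average, let $U$ grow, and then let $t_0\to\infty$. This gives

$$\langle\rho1_{\mathcal G^c}\rangle\lesssim\ell^2X .$$

For $x\in\mathcal G$, iterating Lemma B1 gives

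$$\rho(x+t'Q)\le16\,(t'/t)^{1/2}\rho(x+tQ),\qquad t'\le t. \tag{B2}$$

*Step 2: isolated clusters.* Suppose that $\mathcal B$ has range $rQ$ for some $r>0$, and meets $rQ$ with probability at most a small $\epsilon$. Put $t=r\epsilon^{-1/8}$. Let $\mathcal B'$ be the set of $x\in\mathcal B$ for which some $x'\in\mathcal B$ satisfies $10r<|x-x'|<t$.

The set $\mathcal B'$ is open and has range $3tQ$. If it meets $3tQ$, then $\mathcal B$ meets two independent cells of side $2r$ in a fixed covering of $4tQ$. The probability of this is at most

$$C(t/r)^4\epsilon^2=C\epsilon^{3/2}\le\epsilon^{5/4}.$$

Let $\mathcal C=(\mathcal B\setminus\mathcal B')\cap\mathcal G$, and let $U$ be an open square of side $t$. If $x\in\mathcal C\cap U$, then $\mathcal C\cap U\subset x+10rQ$. By (B2),

$$\rho(\mathcal C\cap U)\lesssim\epsilon^{1/16}\rho(3U),$$

where $3U$ is the concentric square of side $3t$. Averaging, and using $\langle\rho\rangle\le2$, we get

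$$\langle\rho1_{\mathcal B\cap\mathcal G}\rangle\le C\epsilon^{1/16}+\langle\rho1_{\mathcal B'\cap\mathcal G}\rangle .$$

Iterate this inequality with $(\mathcal B',3t,\epsilon^{5/4})$ in place of $(\mathcal B,r,\epsilon)$. The last term tends to zero because $\rho$ is bounded. The other terms sum to $O(\epsilon^{1/16})$. Together with Step 1,

$$\langle\rho1_{\mathcal B}\rangle\lesssim\epsilon^{1/16}+\ell^2X. \tag{B3}$$

This bound is trivial when $\epsilon$ is not small.

*Step 3: widening.* Stretch the short side of $Q$ by the factor $t=\min(\ell,\epsilon^{-1/2})$. The set $\mathcal B$ still has the new rectangle as a range, and meets it with probability at most $2\sqrt\epsilon$. The new aspect ratio satisfies $(\ell/t)^2\le1+\epsilon\ell^2$. Applying (B3) to this rectangle proves the lemma. ∎

**Corollary B3.** *Let $F$ be continuous, of range $Q$, with $0\le F\le F_\infty$ and $\|\sup_QF\|_{64}\le A$. Then*

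$$\langle F\rho\rangle\lesssim A(1+\ell^2X)+F_\infty X .$$

*Proof.* Write $F\le A+\sum_j2^jA\,1_{F>2^jA}$, where the sum runs over $j\ge0$ with $2^jA<F_\infty$. Apply Lemma B2 to each term, with $\epsilon=2^{-64j}$. ∎

## Appendix C: Filtered fields

Given $(R,\ell)$ and $i\in\{1,2\}$, let $T$ be the diagonal matrix with entry $R$ in direction $i$ and entry $R\ell$ in the others. Thus $A_{R,\ell}=(\det T)^{-1/2}$. A symbol $M$ has *type* $(R,\ell)$ if

$$M(k)(1+|k|^2)^{-d-1}=\tilde M(Tk),$$

where each derivative of $\tilde M(\tilde k)$ is $O((1+|\tilde k|)^{-2d-2})$, uniformly in $R$ and $\ell$.

**The symbols of Section IV.** The symbol $\chi(S|k|)$ has type $(S,1)$. The symbols $\Pi_Rc_\ell$ and $\ell^{-1}(G_0)_\perp\Pi_R\Omega_\ell$ are sums of at most two symbols of type $(R,\ell)$. This is immediate for $\ell=1$.

For $\ell\ge2$, consider the part supported near $\pm n_i$. There $|\tilde k|\asymp|\tilde k_i|\asymp R|k|\gtrsim1$, and $|\tilde k|\asymp1$ if $R\ge2$. The angular cutoffs are fixed smooth functions of

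$$\eta=\ell k^{(i)}/k_i=\tilde k^{(i)}/\tilde k_i .$$

As functions of $k^{(i)}/k_i$, the quantities $(P_kD)_\perp$ and $1-s$ are smooth, and vanish at the origin to first and second order respectively. Hence $\ell(P_kD)_\perp$ and $\ell^2(1-s)$ have bounded derivatives in $\eta$. The second is bounded below on the support of $\Omega_\ell$. This proves the claim.

**Kernels.** If $M$ has type $(R,\ell)$, then $F=M\xi=K*\zeta$, with $K(x)=\tilde K(T^{-1}x)/\det T$. The function $\tilde K$ and its first two derivatives are $O((1+|x|)^{-d-1})$.

With smooth dyadic cutoffs, write $\tilde K=\sum_{j\ge0}\tilde K_j$. Here $\tilde K_j$ is supported in $[-2^j,2^j]^d$ and has $C^2$ norm $O(2^{-j(d+1)})$. The corresponding field $F_j$ has range $Q_j=3\cdot2^jT[-1,1]^d$, whose section by the plane has aspect ratio $\ell$.

The $L^1$ norm of the kernel gives the first bound below. For the second, use (A2) and the Sobolev embedding $W^{1,p}\subset L^\infty$ on each of the $O(2^{jd})$ rescaled unit cubes in $Q_j$. For $p>d$,

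$$|F_j|+|\nabla F_j|\lesssim2^{-j},\qquad\Big\|\sup_{Q_j}\big(|F_j|+|\nabla F_j|\big)\Big\|_p\lesssim\sqrt p\;2^{-j}A_{R,\ell}. \tag{C1}$$

Now apply Corollary B3 to $|F_j|$ and to $|F_j|^2$. If $\ell^2X\le1$,

$$\langle|F_j|\rho\rangle\lesssim2^{-j}(A_{R,\ell}+X),\qquad\|F_j\|_\rho\lesssim2^{-j}\big(A_{R,\ell}+\sqrt X\big). \tag{C2}$$

Summing over $j$ proves (4.3).

## Appendix D: Removal of the weight

We prove (4.5). Recall that $d\ge3$, $R_0\asymp\lambda$ and $\ell_0\sqrt X\lesssim\lambda^{-20}$. It follows that

$$\sum_{\mathcal M}\ell\big(A_{R,\ell}+\sqrt X\big)\lesssim\lambda .$$

**Truncation of the kernels.** Let $\tilde a$ be obtained from $a$ by keeping only the pieces of Appendix C with $2^j\le\lambda^2$. By (C1) and (C2),

$$\|a-\tilde a\|_\rho+\|a-\tilde a\|_2\lesssim1/\lambda .$$

The field $\tilde a$ has range at most $r_0=C\lambda^3\ell_0$ in every direction, and $|\tilde a|\lesssim\lambda\ell_0$. By (C1), the supremum of $|\tilde a|+|\nabla\tilde a|$ on a unit ball has $L^p$ norm $O(\lambda\sqrt p)$. It therefore exceeds $\lambda^2$ with probability at most $Ce^{-c\lambda^2}$, which is smaller than any power of $X$.

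**Truncation of the values.** On the plane, put $F=|\tilde a|^2$ and

$$\tilde F(x)=\inf_{x'}\big[\min(F(x'),\lambda^4)+\lambda^4|x-x'|\big].$$

Then $0\le\tilde F\le\min(F,\lambda^4)$. The field $\tilde F$ is $\lambda^4$-Lipschitz and has range $O(r_0)$.

Moreover, $\tilde F(x)=F(x)$ unless $|\tilde a|+|\nabla\tilde a|>\lambda^2$ somewhere within distance 1 of $x$. The exceptional points form an open set of range $O(r_0)$. Lemma B2, with $\ell=1$ and $\epsilon=X^{32}$, gives

$$\langle(F-\tilde F)\rho\rangle\lesssim\lambda^2\ell_0^2X=o(1). \tag{D1}$$

**Averaging along slip lines.** Let $f=\tilde F-\langle\tilde F\rangle$ and $N=\lambda^{12}r_0$. For $i=1,2$, define

$$\mathcal A_if(x)=\frac1N\int_0^Nf(x+tn_i)\,dt,\qquad\mathcal I_if(x)=-\int_0^N\Big(1-\frac tN\Big)f(x+tn_i)\,dt .$$

Then $\partial_i\mathcal I_i=1-\mathcal A_i$. With $\psi=\mathcal I_1\mathcal I_2f$, we have

$$f=\partial_1\partial_2\psi+f^\sharp,\qquad f^\sharp=(\mathcal A_1+\mathcal A_2-\mathcal A_1\mathcal A_2)f .$$

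Both $|\partial_1^2\psi|$ and $|\partial_2^2\psi|$ are at most $N\lambda^4$. Integrating by parts in (B1) gives

$$|\langle\alpha\,\partial_1\partial_2\psi\rangle|\lesssim N\lambda^4\langle|e_\perp|\rangle\lesssim\lambda^{19}\ell_0\sqrt X=o(1).$$

At each point, $\mathcal A_if$ is an average of about $\lambda^{12}$ centred blocks, each bounded by $\lambda^4$ and dependent on a bounded number of neighbours. Hoeffding's inequality gives

$$\mathbb P(|\mathcal A_if|>1/\lambda)\le Ce^{-c\lambda^2}.$$

Use the Lipschitz bound and a union bound over a grid of mesh $\lambda^{-5}$. The open set $\{|f^\sharp|>6/\lambda\}$, which has range $O(N)$, then meets a square of side $O(N)$ with probability at most $X^{32}$. By Lemma B2,

$$\langle|f^\sharp|\rho\rangle\lesssim1/\lambda+\lambda^4X=o(1).$$

Since also $|\langle fw\rangle|\le\lambda^4X$, we conclude that $\langle f\rho\rangle=o(1)$. With (D1), this gives

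$$\|\tilde a\|_\rho^2\le\langle\tilde F\rangle\langle\rho\rangle+o(1)\le\|\tilde a\|_2^2+o(1),$$

and (4.5) follows. ∎
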